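\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Pal}{\mathfrak{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Dbl}{\operatorname{Dbl}}

\title{Non-Schurian association schemes of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
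We prove that the Paley tournament on $q$ vertices is determined by its intersection numbers only for $q=3,7,11$.
This confirms, for tournaments, an expectation of Ponomarenko about the Weisfeiler--Leman dimension.
It also shows that a non-Schurian association scheme of order $p$ exists for every prime $p\equiv3\pmod4$ with $p\ge19$.

For infinitely many primes $p$, we further construct $3^{p/8-O((\log p)^2)}$ pairwise non-isomorphic association schemes of order $p$.
They all have the same intersection numbers, and their automorphism groups are trivial.
\end{abstract}

\section{Introduction}
Permutation groups of prime degree are very restricted.
By a theorem of Burnside, a transitive group of prime degree $p$ is either doubly transitive or a group of affine maps of $\F_p$.
One would like to know how much of this rigidity follows from combinatorial regularity alone.

Association schemes are the natural setting for this problem \cite{BannaiIto}.
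The orbits of a transitive group on ordered pairs form an association scheme, and a scheme obtained in this way is called Schurian.
Burnside's theorem implies that the Schurian schemes of order $p$ are the cyclotomic schemes over $\F_p$, one for each divisor of $p-1$.

General schemes of prime order resemble the cyclotomic ones in several respects.
Hanaki and Uno proved that they are commutative and that all their nontrivial valencies and multiplicities coincide \cite{HanakiUno}.
Muzychuk and Ponomarenko showed that such a scheme is Schurian, and is determined by its intersection numbers, when its rank is large in terms of its valency \cite{MuzychukPonomarenko}.
On the other hand, computer classifications contain non-Schurian schemes of orders $19$, $23$, $29$ and $31$ \cite{HanakiMiyamoto,HKMT}.
We know of no earlier proof that non-Schurian schemes exist for infinitely many prime orders.

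The cyclotomic schemes of rank three come from Paley graphs and Paley tournaments.
Ponomarenko proved that these have Weisfeiler--Leman dimension at most $3$, with finitely many possible exceptions \cite{Ponomarenko}.
The bound cannot be lowered to $2$ when another scheme has the same intersection numbers.
He noted that such schemes are available for graphs of square order and, by a construction of Muzychuk \cite{Muzychuk}, for tournaments whose order is a cube.
He expected the same to hold for all sufficiently large orders \cite[Section~1]{Ponomarenko}.
Constructions by difference sets, such as Muzychuk's, cannot reach prime orders, because a translation-invariant scheme on $\F_p$ is cyclotomic.

Our first result settles the case of tournaments.
For a prime power $q\equiv3\pmod4$, let $\Pal_q$ be the scheme of the Paley tournament on $\F_q$.

\begin{theorem}\label{thm:intro-all}
Let $q\equiv3\pmod4$ be a prime power with $q\ge19$.
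Then there is a non-Schurian association scheme with the same intersection numbers as $\Pal_q$.
\end{theorem}

The bound $q\ge19$ is best possible.
Thus, for a prime $p\equiv3\pmod4$, all schemes of order $p$ are Schurian if and only if $p\le11$.
Our second result shows that schemes of prime order can be very numerous and need have no symmetry at all.

\begin{theorem}\label{thm:intro-many}
There is a constant $c$ with the following property.
For infinitely many primes $p\equiv3\pmod4$, there are at least $3^{p/8-c(\log p)^2}$ pairwise non-isomorphic association schemes of order $p$ which have the intersection numbers of $\Pal_p$ and a trivial automorphism group.
\end{theorem}

These schemes correspond to doubly regular tournaments.
Even for composite order $v$, the best earlier lower bound known to us for the number of such tournaments is exponential in $v^{1/3}$ \cite{Muzychuk}.
Theorem~\ref{thm:many} gives a bound exponential in $v$ whenever $(v+1)/8$ is the order of a skew Hadamard matrix.

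We indicate the earlier work on which the proofs rest.
For Theorem~\ref{thm:intro-all}, we cut the negacyclic form of the Paley matrix \cite{DGS} into blocks and reassemble them in an array of Goethals--Seidel type \cite{GoethalsSeidel} in which one block is repeated.
For $q\equiv3\pmod8$, circulant blocks of this kind were given by Xia, Xia, Seberry and Wu \cite{XXSW}; see \cite{Survey} for related arrays.
The new point is that the repeated block makes the result inequivalent to the Paley matrix.
For Theorem~\ref{thm:intro-many}, we start from the doubling of a skew Hadamard matrix, whose scheme was studied by Hanaki \cite{Hanaki}.
We modify it on many sets of four points at once.
Each modification is a skew-symmetric form of Godsil--McKay switching \cite{GodsilMcKay} and of Orrick's switching of closed quadruples \cite{Orrick}.
Prime orders are then obtained from the Maynard--Tao theorem.

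Section~\ref{sec:schemes} fixes the terminology for association schemes.
Section~\ref{sec:conference} relates them to skew conference matrices and introduces an invariant.
Theorem~\ref{thm:intro-all} is proved in Section~\ref{sec:paley}.
Section~\ref{sec:switching} develops the switching construction, and Section~\ref{sec:primes} deduces Theorem~\ref{thm:intro-many} from it.
Section~\ref{sec:summary} lists the problems which remain open.

\section{Preliminaries on association schemes}\label{sec:schemes}
Our terminology follows \cite{BannaiIto}.
We write $I$, $J$ and $\one$ for the identity matrix, the all-ones matrix and the all-ones vector, and $e_x$ for a standard basis vector.
Logarithms are natural.

\begin{definition}
An \emph{association scheme} $\X=(X,\{R_i\}_{i=0}^d)$ consists of a finite set $X$ and a partition of $X\times X$ such that
\begin{enumerate}[label=(\arabic*)]
\item $R_0$ is the diagonal;
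\item the transpose of each $R_i$ is one of the relations;
\item for $(x,y)\in R_k$, the number $p_{ij}^k$ of points $z$ with $(x,z)\in R_i$ and $(z,y)\in R_j$ depends only on $i,j,k$.
\end{enumerate}
We call $|X|$ the \emph{order}, $d+1$ the \emph{rank}, and the $p_{ij}^k$ the \emph{intersection numbers} of $\X$.
\end{definition}

\begin{definition}
Two schemes are \emph{algebraically isomorphic} if some bijection between their relations preserves the intersection numbers.
They are \emph{combinatorially isomorphic}, or simply \emph{isomorphic}, if some bijection between their points maps relations onto relations.
An \emph{automorphism} of $\X$ is a permutation of $X$ preserving every $R_i$.
The scheme is \emph{Schurian} if its automorphism group is transitive on every $R_i$.
\end{definition}

Let $W$ be a skew-symmetric matrix whose off-diagonal entries are $\pm1$.
Let $R_0$, $R_1$ and $R_2$ be the sets of positions at which $W$ has the entry $0$, $1$ and $-1$, respectively.
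Then $R_1$ is the arc set of a tournament.

\begin{lemma}\label{lem:core}
Suppose that $W$ has order $v\ge3$ and satisfies
\begin{equation}\label{eq:core}
W\one=0,\qquad W^2=J-vI.
\end{equation}
Then $R_0,R_1,R_2$ form an association scheme, and its intersection numbers depend only on $v$.
\end{lemma}

\begin{proof}
The adjacency matrices are $I$ and $(J-I\pm W)/2$.
We have $WJ=JW=0$, $J^2=vJ$ and $W^2=J-vI$.
Hence the product of two adjacency matrices is a linear combination of adjacency matrices, with coefficients depending only on $v$.
\end{proof}

We call a scheme as in Lemma~\ref{lem:core} a \emph{tournament scheme}.
The corresponding tournaments are known as doubly regular tournaments.

\begin{example}
Let $q\equiv3\pmod4$ be a prime power, and let $\eta$ be the quadratic character of $\F_q$, with $\eta(0)=0$.
The matrix $W=(\eta(y-x))_{x,y\in\F_q}$ satisfies \eqref{eq:core}.
Its scheme is the \emph{Paley scheme} $\Pal_q$.
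\end{example}

A finite tournament with an arc-transitive and vertex-transitive automorphism group is a Paley tournament \cite{Berggren}.
We use this result in the following form.

\begin{proposition}[{\cite{Berggren}}]\label{prop:schurian}
Every Schurian tournament scheme is isomorphic to a Paley scheme.
\end{proposition}

\section{Skew conference matrices}\label{sec:conference}
It is convenient to add one point to a tournament scheme.
The resulting correspondence is due to Reid and Brown \cite{ReidBrown}.

\begin{definition}
A \emph{skew conference matrix} of order $n\ge4$ is a skew-symmetric matrix $S$ with off-diagonal entries $\pm1$ and $S^2=-(n-1)I$.
Two such matrices $S,S'$ are \emph{equivalent} if $S'=\pm M^\T SM$ for some signed permutation matrix $M$.
\end{definition}

If $S$ is a skew conference matrix, then $I+S$ is a (skew) Hadamard matrix, so $4\mid n$.
Fix an index $x$ and list it first.
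Conjugation by a diagonal $\pm1$ matrix brings $S$ to the form
\begin{equation}\label{eq:border}
\begin{pmatrix}0&\one^\T\\-\one&W\end{pmatrix},
\end{equation}
where $W$ is uniquely determined.
The square of \eqref{eq:border} equals $-(n-1)I$ if and only if $W$ satisfies \eqref{eq:core} with $v=n-1$.
We call the tournament scheme of $W$ the \emph{derived scheme} $\X(S,x)$.
For the Paley scheme, we denote the matrix \eqref{eq:border} by $P_q$ and its extra index by $\infty$.

\begin{lemma}\label{lem:derived}
Let $S$ and $S'$ be skew conference matrices.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\X(S,x)$ and $\X(S',x')$ are isomorphic, then $S$ and $S'$ are equivalent.
\item If $\X(S,x)$ has a nontrivial automorphism, then $S$ commutes with a signed permutation matrix $M\ne I$ of odd order.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $S$ and $S'$ have the form \eqref{eq:border}.
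An isomorphism gives a permutation matrix $M_0$ and a sign $\varepsilon$ with $W'=\varepsilon M_0^\T WM_0$.
Then $M=\operatorname{diag}(\varepsilon,M_0)$ satisfies $S'=\varepsilon M^\T SM$.
This proves (1).
For an automorphism we have $\varepsilon=1$.
Its order is odd, because an involution would reverse an arc of the tournament.
This proves (2).
\end{proof}

To distinguish matrices, we use the largest value in the four-row profile of Cooper, Milas and Wallis \cite{CMW}.
Put
\[
\mu(S)=\max\Bigl|\sum_y S_{ay}S_{by}S_{cy}S_{dy}\Bigr|,
\]
where the maximum is taken over distinct indices $a,b,c,d$.
Equivalent matrices have the same value of $\mu$.

\begin{lemma}\label{lem:hasse}
We have $\mu(P_q)\le2\sqrt q$.
\end{lemma}

\begin{proof}
Let $f\in\F_q[y]$ be the monic polynomial whose roots are those of $a,b,c,d$ which differ from $\infty$.
It is squarefree of degree $3$ or $4$.
The sum defining $\mu$ equals $\sum_y\eta(f(y))$ in the first case and $1+\sum_y\eta(f(y))$ in the second.
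The smooth projective model $\mathcal E$ of $z^2=f(y)$ has genus one.
It has one rational point at infinity in the first case and two in the second.
So in both cases the sum is $|\mathcal E(\F_q)|-q-1$, and Hasse's bound applies.
\end{proof}

\section{A second scheme with the parameters of the Paley tournament}\label{sec:paley}
In this section $q\equiv3\pmod4$ is a prime power and $r=(q+1)/4$.
Fix a generator $\omega$ of $\F_{q^2}^\times$, and put
\[
\ell(u)=\frac{u-u^q}{\omega-\omega^q}\quad(u\in\F_{q^2}),
\qquad
s_j=\eta(\ell(\omega^j))\quad(j\in\mathbb Z).
\]
The map $\ell:\F_{q^2}\to\F_q$ is $\F_q$-linear with kernel $\F_q$, and $\ell(u^q)=-\ell(u)$.
For $i\in\mathbb Z$, define the $r\times r$ matrix
\[
C_i=\bigl(s_{4(b-a)+i}\bigr)_{0\le a,b<r}.
\]
Let $E$ be the permutation matrix of $a\mapsto r-1-a$.
Put $A=C_0$, $B=C_1$, $D=C_2E$ and
\begin{equation}\label{eq:Sq}
S_q=\begin{pmatrix}
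A&D&B&B\\
-D&A&-B^\T&B^\T\\
-B^\T&B&-A&-D\\
-B^\T&-B&D&-A
\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:paley}
The matrix $S_q$ is a skew conference matrix of order $q+1$, and each of its derived schemes is algebraically isomorphic to $\Pal_q$.
If $q\ge19$, then none of them is combinatorially isomorphic to $\Pal_q$.
\end{theorem}

By Proposition~\ref{prop:schurian}, these schemes are non-Schurian for $q\ge19$.
Thus Theorem~\ref{thm:paley} implies Theorem~\ref{thm:intro-all}.

\begin{corollary}\label{cor:paley}
Let $q\equiv3\pmod4$ be a prime power.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The intersection numbers determine $\Pal_q$ up to isomorphism if and only if $q\le11$.
\item All association schemes of order $q$ are Schurian if and only if $q\le11$.
\item If $q\ge19$ and $q\ne3^5$, then the Paley tournament on $q$ vertices has Weisfeiler--Leman dimension exactly $3$.
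\end{enumerate}
\end{corollary}

\begin{proof}
All schemes of order at most $14$ are Schurian \cite{HanakiMiyamoto}.
Together with Proposition~\ref{prop:schurian} and Theorem~\ref{thm:paley}, this gives (1) and (2).

The two-dimensional Weisfeiler--Leman algorithm does not refine the relations of a scheme, and it records only their intersection numbers.
So it does not distinguish the Paley tournament from the tournament of a derived scheme of $S_q$.
Hence the dimension is at least $3$ for $q\ge19$.
It is at most $3$ for $q\ne3^5$ by \cite{Ponomarenko}.
\end{proof}

The two assertions of Theorem~\ref{thm:paley} are proved in the next two subsections.

\subsection{The intersection numbers}
The following properties of $(s_j)$ are classical \cite{DGS}.
We include the short proof.

\begin{lemma}\label{lem:sequence}
For all integers $j$ and $k$, the following hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
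\item $s_{j+4r}=-s_j$, and $s_j=0$ if and only if $4r\mid j$.
\item $s_{-j}=(-1)^{j+1}s_j$.
\item If $4r\nmid k$, then $\sum_{i=0}^{4r-1}s_is_{i+k}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $\nu=\omega^{q+1}$ generates $\F_q^\times$, so $\eta(\nu)=-1$.
Also, $\omega^j\in\F_q$ if and only if $q+1$ divides $j$.
This gives (1).
We have $\omega^{-j}=\nu^{-j}(\omega^j)^q$, and hence $\ell(\omega^{-j})=-\nu^{-j}\ell(\omega^j)$.
Since $\eta(-1)=-1$, this gives (2).

If $\omega^k\notin\F_q$, then $u\mapsto(\ell(u),\ell(\omega^ku))$ is a bijection from $\F_{q^2}$ to $\F_q^2$.
Therefore
\[
\sum_{u\in\F_{q^2}}\eta(\ell(u))\,\eta(\ell(\omega^ku))=0.
\]
By (1), the left-hand side is $q-1$ times the sum in (3).
\end{proof}

\begin{lemma}\label{lem:blocks}
The matrices $A$, $B$ and $B^\T$ commute with one another.
Moreover,
\begin{gather}
A^\T=-A,\qquad D^\T=D,\qquad DA=-AD,\qquad DB=B^\T D,\qquad DB^\T=BD,\label{eq:relations}\\
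-A^2+D^2+2BB^\T=qI.\label{eq:norm}
\end{gather}
\end{lemma}

\begin{proof}
Let $U$ be the $r\times r$ matrix with $U_{a,a+1}=1$ for $a<r-1$, with $U_{r-1,0}=-1$, and with all other entries zero.
Then $U^r=-I$ and $U^\T=U^{-1}$.
By Lemma~\ref{lem:sequence}(1),
\[
C_i=\sum_{j\bmod r}s_{4j+i}U^j.
\]
So all $C_i$ and $C_i^\T$ lie in the commutative ring $\mathbb Z[U]$.
Every $C\in\mathbb Z[U]$ is constant along diagonals, so $ECE=C^\T$.
It follows that
\[
D^\T=D,\qquad D^2=C_2C_2^\T,\qquad DC=C^\T D\quad(C\in\mathbb Z[U]).
\]
Lemma~\ref{lem:sequence}(2) gives $C_0^\T=-C_0$ and $C_1^\T=C_{-1}=UC_3$.
This proves \eqref{eq:relations} and shows that $C_3C_3^\T=BB^\T$.

The $(a,b)$ entry of $\sum_{i=0}^3C_iC_i^\T$ is $\sum_{j=0}^{4r-1}s_{j-4a}s_{j-4b}$.
By parts (1) and (3) of Lemma~\ref{lem:sequence}, this equals $q$ for $a=b$ and $0$ otherwise.
This proves \eqref{eq:norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paley}: first assertion]
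Write
\[
S_q=\begin{pmatrix}F&G\\-G^\T&-F\end{pmatrix},
\qquad
F=\begin{pmatrix}A&D\\-D&A\end{pmatrix},
\qquad
G=\begin{pmatrix}B&B\\-B^\T&B^\T\end{pmatrix}.
\]
By \eqref{eq:relations}, $F$ is skew-symmetric, and hence so is $S_q$.
By Lemma~\ref{lem:sequence}(1), all off-diagonal entries of $S_q$ are $\pm1$.
Lemma~\ref{lem:blocks} gives
\[
F^2=I_2\otimes(A^2-D^2),\qquad GG^\T=G^\T G=I_2\otimes2BB^\T
\]
and
\[
FG=\begin{pmatrix}B(A-D)&B(A+D)\\-B^\T(A+D)&B^\T(A-D)\end{pmatrix}=GF.
\]
Transposing the last equality gives $FG^\T=G^\T F$.
Hence the off-diagonal blocks of $S_q^2$ vanish, and by \eqref{eq:norm} its diagonal blocks equal $-qI$.
So $S_q$ is a skew conference matrix.
By Lemma~\ref{lem:core}, its derived schemes have the intersection numbers of $\Pal_q$.
\end{proof}

\subsection{Non-isomorphism with the Paley scheme}
The last two block rows of \eqref{eq:Sq} agree in the first block column and are opposite in the second.
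This forces $\mu(S_q)$ to be large.

\begin{lemma}\label{lem:profile}
Suppose that $r\ge3$.
Then $\mu(S_q)\ge2r-2$.
If $r\not\equiv3\pmod4$, then $\mu(S_q)\ge2r$.
\end{lemma}

\begin{proof}
Let $W$ be the entrywise product of $A$ and $D$, and let $w_0,\dots,w_{r-1}$ be its rows.
The matrix $W$ is skew-symmetric with off-diagonal entries $\pm1$, so $\|w_a\|^2=r-1$.
The entrywise product of row $a$ of the third block row and row $a$ of the fourth block row of $S_q$ is
\[
(\one^\T,\,-\one^\T,\,-w_a,\,w_a).
\]
For $a\ne b$, the four rows belonging to $a$ and $b$ therefore give
\begin{equation}\label{eq:profile}
\mu(S_q)\ge2r+2\langle w_a,w_b\rangle .
\end{equation}
If $\langle w_a,w_b\rangle\ge0$ for some $a\ne b$, then $\mu(S_q)\ge2r$ and we are done.

Suppose that all these inner products are at most $-1$.
Then
\[
0\le\Bigl\|\sum_aw_a\Bigr\|^2=r(r-1)+\sum_{a\ne b}\langle w_a,w_b\rangle\le0.
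\]
So $\sum_aw_a=0$, and all the inner products equal $-1$.
Now \eqref{eq:profile} gives $\mu(S_q)\ge2r-2$.
Moreover, $W$ satisfies \eqref{eq:core} with $v=r$.
Bordering it as in \eqref{eq:border} gives a skew conference matrix of order $r+1$.
So this case occurs only if $r\equiv3\pmod4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paley}: second assertion]
Let $q\ge19$, so that $r\ge5$.
If $r=5$, then $\mu(S_q)\ge10>2\sqrt{19}$.
If $r\ge6$, then $(r-1)^2>4r-1=q$, so $\mu(S_q)\ge2r-2>2\sqrt q$.
By Lemma~\ref{lem:hasse}, $S_q$ is not equivalent to $P_q$.
The assertion follows from Lemma~\ref{lem:derived}(1).
\end{proof}

\section{Switching in a doubled matrix}\label{sec:switching}
The construction of Section~\ref{sec:paley} rearranges a few large blocks.
We now make many independent changes, each of which is attached to only four points.

\begin{theorem}\label{thm:many}
There are constants $c$ and $m_0$ with the following property.
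If $m\ge m_0$ and a skew conference matrix of order $m$ exists, then there are at least $3^{m-c(\log m)^2}$ pairwise non-isomorphic tournament schemes of order $8m-1$ with trivial automorphism group.
\end{theorem}

The proof occupies the whole section.

\subsection{The switching lemma}
Put
\[
H=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
L=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
Q=I_4-\tfrac12J_4.
\]
We index the rows and columns of $H$ and $L$ by $\F_2$.
The matrix $Q$ is symmetric and orthogonal.
For a skew conference matrix $T$ with index set $Y$, its \emph{double} is
\[
\Dbl(T)=T\otimes H+I\otimes L,
\]
with index set $Y\times\F_2$.
Since $H^2=2I$, $L^2=-I$ and $HL=-LH$, the double is again a skew conference matrix.
This is the standard doubling construction; see \cite{Survey}.

\begin{definition}
Two disjoint two-element subsets $\pi,\rho\subseteq Y$ are \emph{compatible} if the submatrix $T[\pi,\rho]$ has rank one.
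A \emph{switching family} is a set $\Pi$ of pairwise disjoint and pairwise compatible two-element subsets of $Y$.
We write $Q_\Pi$ for the block diagonal matrix which acts as $Q$ on $\pi\times\F_2$ for each $\pi\in\Pi$, and as the identity on the other coordinates.
\end{definition}

\begin{lemma}\label{lem:switch}
For every switching family $\Pi$, the matrix $Q_\Pi\Dbl(T)Q_\Pi$ is a skew conference matrix.
\end{lemma}

\begin{proof}
The matrix is skew-symmetric and has the same square as $\Dbl(T)$.
It remains to show that its off-diagonal entries are $\pm1$.

For $u\in\{\pm1\}^2$, put $Z_u=I_2-J_2$ if the two entries of $u$ are equal, and $Z_u=I_2$ otherwise.
In both cases $Z_u$ is a symmetric signed permutation matrix.
Since $J_4=J_2\otimes J_2$, we have
\[
Q(u\otimes z)=u\otimes Z_uz\qquad(z\in\mathbb R^2).
\]
Let $\pi\in\Pi$.
We examine the blocks whose rows are indexed by $\pi\times\F_2$.

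Suppose that $y\in Y$ lies in no member of $\Pi$.
The block of $\Dbl(T)$ with columns $\{y\}\times\F_2$ is $u\otimes H$ for some $u\in\{\pm1\}^2$.
It is replaced by $u\otimes Z_uH$, whose entries are $\pm1$.

Suppose that $\rho\in\Pi$ and $\rho\ne\pi$.
By compatibility, $T[\pi,\rho]=uv^\T$ with $u,v\in\{\pm1\}^2$.
The block $uv^\T\otimes H$ is replaced by $uv^\T\otimes Z_uHZ_v$, whose entries are $\pm1$.

Finally, order $\pi$ so that $T[\pi,\pi]=L$.
The diagonal block is then
\[
K=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix},
\]
with row sums $(\kappa_1,\dots,\kappa_4)=(3,-1,-1,-1)$.
We have $(QKQ)_{ij}=K_{ij}-(\kappa_i-\kappa_j)/2$.
So $QKQ$ is obtained from $K$ by negating the first row and the first column.

Every remaining block is unchanged or is the negative transpose of a block already considered.
\end{proof}

We fix the following notation for the rest of this section.
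Let $T_0$ be a skew conference matrix of order $m$ with index set $Y_0$, and put
\[
T=\Dbl(\Dbl(T_0)),\qquad S=\Dbl(T),\qquad n=8m.
\]
Thus $Y=Y_0\times\F_2^2$.
For $a\in Y_0$, put
\[
\pi_a^0=\{a\}\times\{00,11\},\qquad\pi_a^1=\{a\}\times\{01,10\}.
\]
For $a\ne b$, the entry of $T$ in position $((a,x),(b,y))$ is $(T_0)_{ab}(-1)^{x\cdot y}$.
The product of the four entries of $T[\pi_a^i,\pi_b^j]$ is therefore $(-1)^{(1,1)\cdot(1,1)}=1$.
So $\pi_a^i$ and $\pi_b^j$ are compatible for all $i,j$.

Hence we obtain a switching family $\Pi$ by making, for each $a\in Y_0$, one of three \emph{choices}: take $\pi_a^0$, take $\pi_a^1$, or take neither.
We consider only these $3^m$ families, and we write
\[
S_\Pi=Q_\Pi SQ_\Pi .
\]

\subsection{Counting equivalence classes}
The $2m$ sets $\pi_a^i\times\F_2$ partition the index set of $S$.
We call them \emph{quadruples}.
For an index $x$ in a quadruple $\Delta$, put $f_x=e_x-\frac12\sum_{y\in\Delta}e_y$.
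Let $\Omega$ be the set of all $e_x$ and all $f_x$.
It consists of $2n$ unit vectors, and the inner product of two distinct members is $0$ or $\pm\frac12$.
The columns of $Q_\Pi$ form a subset $\Omega_\Pi\subseteq\Omega$, and $\Omega_\Pi$ determines $\Pi$.

The next lemma follows Babai's argument for finding small distinguishing sets \cite{Babai}.
Put $t=\lceil34\log(2n)\rceil$.

\begin{lemma}\label{lem:sample}
There is a set $\Gamma$ of at most $t$ indices such that $(Sv)|_\Gamma\ne\pm(Sw)|_\Gamma$ for all distinct $v,w\in\Omega$.
\end{lemma}

\begin{proof}
Let $z=v\pm w$.
Then $\|z\|^2\ge1$, and the absolute values of the entries of $z$ sum to at most $4$.
Hence $\|Sz\|^2\ge n-1$, and every entry of $Sz$ has absolute value at most $4$.
So $Sz$ has at least $(n-1)/16\ge n/17$ nonzero entries.

Choose $t$ indices independently and uniformly.
The probability that $Sz$ vanishes at all of them is at most $e^{-t/17}\le(2n)^{-2}$.
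Up to sign, there are at most $2n(2n-1)$ vectors $z$.
So some choice works for all of them.
\end{proof}

Fix such a set $\Gamma$.
Call $a\in Y_0$ \emph{marked} if it is the first coordinate of an element of $\Gamma$.
Let $\mathcal F$ be the set of families which contain neither $\pi_a^0$ nor $\pi_a^1$ when $a$ is marked.
Then $|\mathcal F|\ge3^{m-t}$, and $Q_\Pi e_\gamma=e_\gamma$ for all $\Pi\in\mathcal F$ and $\gamma\in\Gamma$.

\begin{lemma}\label{lem:count}
Let $S'$ be a skew conference matrix of order $n$.
Then $S_\Pi$ is equivalent to $S'$ for at most $(2n)^t$ families $\Pi\in\mathcal F$.
\end{lemma}

\begin{proof}
For $\Pi\in\mathcal F$, let $\Sigma_\Pi$ be the set consisting of the restrictions to $\Gamma$ of the columns of $S_\Pi$ and of their negatives.
The matrices $S_\Pi$ and $SQ_\Pi$ agree in the rows indexed by $\Gamma$.
Hence
\[
\Sigma_\Pi=\{\pm(Sv)|_\Gamma\mid v\in\Omega_\Pi\}.
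\]
By Lemma~\ref{lem:sample}, $\Sigma_\Pi$ determines $\Omega_\Pi$, and therefore $\Pi$.

Now suppose that $S_\Pi=\pm M^\T S'M$ for a signed permutation matrix $M$.
Then $\Sigma_\Pi$ consists of the vectors
\[
\pm\bigl((Me_\gamma)^\T S'e_y\bigr)_{\gamma\in\Gamma},
\]
where $y$ runs over all indices.
So $\Sigma_\Pi$ is determined by $S'$ and the tuple $(Me_\gamma)_{\gamma\in\Gamma}$.
There are at most $(2n)^t$ such tuples.
\end{proof}

\subsection{Automorphisms}

\begin{lemma}\label{lem:rigid}
Choose $\Pi\in\mathcal F$ uniformly at random.
The probability that $S_\Pi$ commutes with a signed permutation matrix $M\ne I$ of odd order tends to $0$ as $m\to\infty$, uniformly in $T_0$.
\end{lemma}

\begin{proof}
The choices at the unmarked elements of $Y_0$ are independent and uniform.
Call $\Pi$ \emph{balanced} if each of the three choices is made more than $m/4$ times.
This happens with probability $1-o(1)$.

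Suppose that $\Pi$ is balanced and that $M$ is as in the statement.
Put $g=Q_\Pi MQ_\Pi$.
Then $g$ is an orthogonal matrix of odd order, it commutes with $S$, and it permutes the vectors $\pm v$ with $v\in\Omega_\Pi$.
For $a\in Y_0$, let $V_a\cong\mathbb R^8$ be the coordinate subspace indexed by $\{a\}\times\F_2^3$.
Each member of $\Omega$ lies in exactly one $V_a$, and $\Omega_\Pi\cap V_a$ is a basis of $V_a$.

\medskip
\noindent\textbf{Step 1: We have $gV_a\ne V_a$ for at least $m/4$ elements $a$.}
Assume the contrary, and let $Y_1$ be the set of those $a$ with $gV_a=V_a$.
Since $\Pi$ is balanced, all three choices occur in $Y_1$.
In particular $|Y_1|\ge3$.
For $a\in Y_1$, let $g_a$ be the $8\times8$ matrix of $g$ on $V_a$.

For $a\ne b$, the $(a,b)$ block of $S$ is $\pm N$, where $N=H\otimes H\otimes H$.
Hence $g_aN=Ng_b$ for all distinct $a,b\in Y_1$.
Comparing two elements of $Y_1$ with a third one, we see that all $g_a$ are equal to a single matrix $h$.
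This matrix commutes with $N$.

The choice ``neither'' occurs in $Y_1$, so $h$ is a signed permutation matrix.
The choice $\pi_a^0$ also occurs.
For such an $a$, the standard basis vectors in $\Omega_\Pi\cap V_a$ are those indexed by $\pi_a^1\times\F_2$.
So $h$ preserves each of the two quadruples.

The principal submatrix of $N$ on either quadruple has the form $\pm uu^\T\otimes H$ with $u\in\{\pm1\}^2$.
Its rows fall into two classes under proportionality, each of size two.
The permutation underlying $h$ preserves this partition of the quadruple.
Thus $h$ lies in a $2$-group.
Since $h$ has odd order, $h=I$.

It follows that $Me_y=e_y$ for more than $3n/4$ indices $y$.
Choose $x$ with $Me_x\ne e_x$, and put $z=S_\Pi(Me_x-e_x)=(M-I)S_\Pi e_x$.
Then $z_y=0$ whenever $Me_y=e_y$, so $z$ has fewer than $n/4$ nonzero entries.
These entries have absolute value at most $2$, and hence $\|z\|^2<n$.
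But $\|z\|^2=(n-1)\|Me_x-e_x\|^2\ge2(n-1)$, a contradiction.

\medskip
\noindent\textbf{Step 2: The action of $g$ is encoded by its values on $\Gamma$.}
Let $d=(d_\gamma)_{\gamma\in\Gamma}$ be a tuple of vectors from $\Omega\cup(-\Omega)$.
There are at most $(4n)^t$ such tuples.
Define a partial map $\tau_d:\Omega\to\Omega$ by setting $\tau_d(w)=v$ if
\[
(d_\gamma^\T Sw)_{\gamma\in\Gamma}=\pm(Sv)|_\Gamma .
\]
By Lemma~\ref{lem:sample}, there is at most one such $v$.
The map $\tau_d$ does not depend on $\Pi$.

Take $d_\gamma=ge_\gamma$.
Then $d_\gamma^\T Sw=(Sg^{-1}w)_\gamma$.
So $\tau_d(w)=\pm g^{-1}w$ for every $w\in\Omega_\Pi$, and $\tau_d$ permutes $\Omega_\Pi$.

For each $a$ with $gV_a\ne V_a$, select one pair $(w,\tau_d(w))$ with $w\in\Omega_\Pi\cap V_a$ and $\tau_d(w)\notin V_a$.
By Step~1, we select at least $m/4$ pairs.
Each $V_b$ contains the first member of at most one pair and the second member of at most eight pairs.
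Discard the pairs which meet some $V_b$ with $b$ marked, and choose greedily among the others.
We obtain
\[
k=\Bigl\lceil\frac{m/4-9t}{17}\Bigr\rceil
\]
pairs $(w_i,\tau_d(w_i))$ whose $2k$ members lie in distinct spaces $V_b$ with $b$ unmarked.

\medskip
\noindent\textbf{Step 3: The union bound.}
For every tuple $d$ such that $\tau_d$ has $k$ pairs of this kind, fix one such system of pairs, independently of $\Pi$.
If $b$ is unmarked, a given member of $\Omega\cap V_b$ belongs to $\Omega_\Pi$ with probability $1/3$ or $2/3$.
So each of the events
\[
w_i\in\Omega_\Pi\quad\text{and}\quad\tau_d(w_i)\notin\Omega_\Pi\qquad(1\le i\le k)
\]
has probability at least $1/9$, and these $k$ events are independent.
None of them occurs if $\tau_d$ permutes $\Omega_\Pi$.
Hence the probability that $\Pi$ is balanced and that $M$ exists is at most $(4n)^t(8/9)^k$.
Since $t=O(\log m)$, this tends to $0$.
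\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Lemma~\ref{lem:switch}, each $S_\Pi$ is a skew conference matrix of order $8m$.
Let $m$ be large.
By Lemmas~\ref{lem:rigid} and~\ref{lem:derived}(2), for at least half of the families $\Pi\in\mathcal F$, all derived schemes of $S_\Pi$ have trivial automorphism group.
By Lemma~\ref{lem:count}, the corresponding matrices lie in at least
\[
\frac{3^{m-t}}{2(2n)^t}=3^{m-O((\log m)^2)}
\]
equivalence classes.
Take one of these matrices from each class, and one derived scheme of each matrix.
By Lemma~\ref{lem:derived}(1), these schemes are pairwise non-isomorphic.
\end{proof}

\section{Exponentially many schemes of prime order}\label{sec:primes}
To apply Theorem~\ref{thm:many}, we need primes $p$ for which a skew conference matrix of order $(p+1)/8$ is available.
We use the Maynard--Tao theorem for general linear forms \cite{Maynard,Granville}, as stated in \cite[Section~1]{BFT}.

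\begin{theorem}[Maynard--Tao]\label{thm:MT}
There is an integer $k$ with the following property.
Let $g_jx+h_j$, for $1\le j\le k$, be linear forms with integer coefficients.
Suppose that all $g_j$ are positive, that $g_ih_j\ne g_jh_i$ for $i\ne j$, and that no prime divides $\prod_j(g_jx+h_j)$ for every integer $x$.
Then there are infinitely many positive integers $x$ at which at least two of the forms take prime values.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:intro-many}]
Consider the forms $8^jx-1$ for $1\le j\le k$.
They are pairwise non-proportional, and their product at $x=0$ is $\pm1$.
By Theorem~\ref{thm:MT}, for infinitely many $x$ there are $1\le i<j\le k$ such that
\[
q=8^ix-1\qquad\text{and}\qquad p=8^jx-1
\]
are both prime.
Both are congruent to $3$ modulo $4$, and $p$ tends to infinity with $x$.
Doubling the Paley matrix $P_q$ exactly $3(j-i-1)$ times gives a skew conference matrix of order
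\[
m=8^{j-i-1}(q+1)=\frac{p+1}8 .
\]
For large $x$, Theorem~\ref{thm:many} now gives at least $3^{p/8-c(\log p)^2}$ pairwise non-isomorphic tournament schemes of order $p$ with trivial automorphism group.
By Lemma~\ref{lem:core}, they all have the intersection numbers of $\Pal_p$.
\end{proof}

\begin{remark}
Seberry conjectured that a skew Hadamard matrix exists in every order divisible by $4$; see \cite{Survey}.
If this is true, then Theorem~\ref{thm:many} gives the bound of Theorem~\ref{thm:intro-many} for every large prime $p\equiv-1\pmod{32}$.
\end{remark}

\section{Summary and open questions}\label{sec:summary}
We have shown that the Paley tournament on $q$ vertices is determined by its intersection numbers only for $q\le11$.
In particular, a non-Schurian scheme exists for every prime order $p\equiv3\pmod4$ with $p\ge19$.
For infinitely many primes, the number of schemes is at least exponential in the order, even if we count only those without nontrivial automorphisms.

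Both constructions use skew-symmetry, and they do not settle Ponomarenko's expectation for Paley graphs.

\begin{question}
Are there infinitely many primes $p\equiv1\pmod4$ for which the Paley graph on $p$ vertices is not determined by its parameters?
\end{question}

All the schemes constructed here have rank three.

\begin{question}
Is there a non-Schurian association scheme of prime order and rank at least four?
\end{question}

Finally, Theorem~\ref{thm:intro-all} covers all primes $p\equiv3\pmod4$ with $p\ge19$, whereas our proof of Theorem~\ref{thm:intro-many} reaches only a sparse set of them.

\begin{question}
Is the number of tournament schemes of order $p$ at least exponential in $p$ for all large primes $p\equiv3\pmod4$?
\end{question}

\end{document}
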